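\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{convention}{Convention}

\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\oO}{O}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{_{\mathrm{fin}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
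\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\md}{\mathfrak{d}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\mo}{\mathfrak{o}}
\newcommand{\mpr}{\mathfrak{p}}
\newcommand{\yx}{\begin{pmatrix}y&x\\&1\end{pmatrix}}
\newcommand{\syx}{\bigl(\begin{smallmatrix}y&x\\&1\end{smallmatrix}\bigr)}

\begin{document}

\title[Heights and the sup-norm problem]{Heights and the sup-norm problem for $\GL(2)$ over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the hybrid sup-norm bounds of Blomer, Harcos, Maga and Mili\'cevi\'c for spherical Hecke--Maa{\ss} newforms of square-free level over a number field. The matrices in the amplified pre-trace inequality are counted as projective points of bounded height, by repeated projection from a point and the spacing of rational points on a line. The argument is the same for all number fields, and it always gives the exponents $5/24$ in the eigenvalue and $1/3$ in the level, which those authors obtained for totally real fields.
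\end{abstract}

\maketitle

\section{Introduction}

\subsection{The sup-norm problem}
An $L^2$-normalized Laplace eigenfunction of large eigenvalue $\lambda$ on a compact surface is $O(\lambda^{1/4})$ at every point. Iwaniec and Sarnak~\cite{IS} discovered that for Hecke eigenfunctions on an arithmetic hyperbolic surface, amplification lowers the exponent to $5/24$. For newforms of square-free level $N$, normalized with respect to the probability measure, the baseline is $\lambda^{1/4}N^{1/2}$. Blomer and Holowinsky~\cite{BHo} gave the first saving in $N$, Harcos and Templier~\cite{HT} reached the exponent $1/3$, and Templier~\cite{Te} combined the two savings into the bound $\lambda^{5/24+\eps}N^{1/3+\eps}$. For bounded $\lambda$, and still over $\QQ$, Khayutin, Nelson and Steiner~\cite{KNS} have since obtained $N^{1/4+\eps}$ by means of theta functions.

\subsection{Fields with complex places}
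Now let $\phi$ be a spherical newform of square-free level $\mn$ over a number field $F$. It has a Laplace eigenvalue $\lambda_v$ at each archimedean place, and we put
\[|\lambda|_\RR:=\prod_{\text{$v$ real}}\lambda_v,\qquad
|\lambda|_\CC:=\prod_{\text{$v$ complex}}\lambda_v^2,\qquad
|\lambda|_\infty:=|\lambda|_\RR|\lambda|_\CC.\]
Blomer, Harcos, Maga and Mili\'cevi\'c~\cite[Theorems~1 and 2]{BHMM} proved that
\begin{equation}\label{old1}
\|\phi\|_\infty\ll_{F,\eps}|\lambda|_\infty^{5/24+\eps}(\N\mn)^{1/3+\eps}
+|\lambda|_\RR^{1/8+\eps}|\lambda|_\CC^{1/4+\eps}(\N\mn)^{1/4+\eps},
\end{equation}
and, if $F$ has degree $m\geq 2$ over its maximal totally real subfield, that
\begin{equation}\label{old2}
\|\phi\|_\infty\ll_{F,\eps}\bigl(|\lambda|_\infty^{1/2}\N\mn\bigr)^{\frac12-\frac1{8m-4}+\eps}.
\end{equation}
The field $\QQ(i)$ had been treated in \cite{BHM}. Assing~\cite{As} extended both bounds to general level and central character, building on the matrix counts of \cite{BHMM}.

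Most of the difficulty comes from the complex places. There one must count elements of $\PGL_2(F)$ close to a conjugate of the unitary group, and in general this condition cannot be expressed over $F$. In \cite{BHMM} it is translated into inequalities for the matrix entries at a point of a fundamental domain. The hardest ranges are then handled by a Galois-theoretic rigidity lemma, combined with an amplifier supported on totally split principal primes and with an auxiliary congruence subgroup.

We need none of these devices. We regard $\PGL_2(F)$ as a subset of the projective space of $\M_2(F)$, where the matrices to be counted are points of bounded height. Of the condition at a complex place we retain a single consequence: suitable unit vectors representing these points have \emph{nearly real inner products}. This property passes to subspaces, and it survives projection from one of the points. By induction on the dimension, everything is reduced to a projective line. There a nearly real set occupies a small area, while the product formula keeps rational points apart. The resulting estimate, Lemma~\ref{points}, depends only on lower bounds for the heights of subspaces, and for $\M_2(F)$ these can be read off from a Gram determinant. In particular, we use neither a fundamental domain nor successive minima.

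\subsection{Main result}
The simpler count is also more efficient.

\begin{theorem}\label{main}
Let $F$ be any number field and $\mn$ a square-free integral ideal. Let $\phi$ be a cuspidal Hecke--Maa{\ss} newform on $\GL_2$ over $F$ that has level $\mn$, has trivial central character, and is spherical at infinity. If $\|\phi\|_2=1$ for the invariant probability measure, then
\[\|\phi\|_\infty\ll_{F,\eps}|\lambda|_\infty^{5/24+\eps}(\N\mn)^{1/3+\eps}\qquad\text{for every $\eps>0$.}\]
\end{theorem}

This is \eqref{old1} without its second term. It also implies \eqref{old2}, because $\frac12-\frac1{8m-4}\geq\frac5{12}$ for $m\geq2$. As far as we know, the bound is new whenever $F$ has a complex place.

The analytic framework of the proof is not new. Playing an amplifier against the Fourier expansion goes back to \cite{IS}, and Sections~\ref{secfourier} and \ref{secamplifier} are lighter versions of the corresponding parts of \cite{BHMM}, with an amplifier of the shape used in \cite{Ve,BHM}. From \cite{HT} we take the use of Atkin--Lehner symmetry and the factorization of the discriminant when the determinant is a square. Controlling a quaternionic lattice through the discriminants of its sublattices is an idea of Blomer and Michel~\cite{BM}, which was extended to indefinite algebras and skewed regions in \cite{KNS}; Lemma~\ref{subspaces} is a variant of it. Heights of subspaces are due to Schmidt~\cite{Sch}. Our contribution is Section~\ref{secpoints} and its application in Section~\ref{secmatrices}.

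No result of \cite{BHMM} is used. Apart from textbook material, we quote a bound towards the Ramanujan conjecture at infinity and the estimates \eqref{rankin} and \eqref{bessel} for Fourier coefficients and Bessel functions. All of these are external inputs in \cite{BHMM} as well.

\begin{convention}
Implied constants may depend on $F$, and on $\eps$ where it occurs, but on nothing else.
\end{convention}

\section{Basic setup and notation}\label{secsetup}

\subsection{The field}
Let $n$, $\mo$, $\md$, $\Aa$ be the degree, the ring of integers, the different and the adele ring of $F$. For $v\mid\infty$, we write $|\cdot|_v$ for the \emph{ordinary} absolute value on $F_v$, and $d_v:=[F_v:\RR]$. At a prime $\mpr$ with uniformizer $\varpi$, we put $|\varpi|_\mpr:=1/\N\mpr$ and $d_\mpr:=1$. The module of an idele $a$ is then $|a|_\Aa=\prod_v|a_v|_v^{d_v}$. We call
\[\{\xi\in F^\times:\text{$|\xi|_v\leq|a_v|_v$ for all $v$}\}\]
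a \emph{box of volume} $|a|_\Aa$, and we recall two classical facts.
\begin{itemize}
\item[(B1)] A box of volume $Z$ has $O(Z)$ elements. It is empty if $Z<1$, and nonempty if $Z$ exceeds a constant (see \cite[Ch.~V, \S1]{La}).
\item[(B2)] A box of volume $Z$ contains $O(\log^n(2+Z))$ generators of any given fractional ideal.
\end{itemize}
The second follows from Dirichlet's unit theorem, since by the product formula the ratio $u$ of two elements of the box satisfies $|u|_v^{d_v}\leq Z$ for all $v$.

\subsection{The newform}
We view $\phi$ as a function on $G(F)\backslash G(\Aa)$, where $G:=\PGL_2$, and we give this quotient total measure $1$. Let $\OO_\mpr\subseteq\M_2(\mo_\mpr)$ be the order of matrices with lower left entry in $\mn\mo_\mpr$. Then $\phi$ is right invariant under the groups $K_v:=\oO_2(\RR)$, $\U_2(\CC)$, $\OO_\mpr^\times$ at the real, complex and finite places, respectively.

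Let $K_v^\ast$ be generated by $K_v$, the scalars and, if $v=\mpr\mid\mn$, the Atkin--Lehner element $\bigl(\begin{smallmatrix}&1\\\varpi&\end{smallmatrix}\bigr)$. This element normalizes $\OO_\mpr$ and acts on $\phi$ by a sign, so $|\phi|$ is right $K_v^\ast$-invariant. If $P_v$ denotes the group of matrices $\syx$ in $\GL_2(F_v)$, then
\begin{equation}\label{iwasawa}
\GL_2(F_v)=P_vK_v^\ast\qquad\text{for all $v$.}
\end{equation}
For $v\nmid\mn$ this is the Iwasawa decomposition. For $\mpr\mid\mn$ we combine it with the Bruhat decomposition modulo $\mpr$, using that $\mn$ is square-free and that the Atkin--Lehner element is a diagonal matrix times the Weyl element.

Write $\lambda_v=d_v^2/4+t_v^2$. By \cite[Theorem~1]{BB}, each $t_v$ is real or else imaginary with $|t_v|\leq 7d_v/64$. Hence $T_v:=\max(1,|t_v|)\asymp\lambda_v^{1/2}$. We put
\begin{equation}\label{TNL}
T:=\prod_{v\mid\infty}T_v^{d_v}\asymp|\lambda|_\infty^{1/2},\qquad N:=\N\mn,\qquad L:=C_0T^{1/6}N^{1/3},
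\end{equation}
where $C_0$ is a large constant depending on $F$. As in \cite{HT,BHMM}, the notation $A\preccurlyeq B$ stands for $A\ll_\eps(TN)^\eps B$ for all $\eps>0$.

\subsection{Heights}
By an \emph{adelic space} we mean an $F$-vector space $V$ of dimension at most $4$, together with an $\mo$-lattice $\Lambda$ of full rank and a Euclidean or Hermitian inner product on $V_v:=V\otimes_FF_v$ for each $v\mid\infty$. Every $V_v$ then carries a norm, given at the finite places by $\|X\|_\mpr:=\min\{|a|_\mpr:X\in a\Lambda_\mpr\}$. Subspaces, quotients and exterior powers inherit lattices and inner products; at an archimedean place, a quotient is identified with an orthogonal complement. The \emph{height} of a subspace $W\subseteq V$ with basis $X_1,\dots,X_k$ is
\[H(W):=\prod_v\|X_1\wedge\dots\wedge X_k\|_v^{d_v}.\]
It is independent of the basis by the product formula. Computing with local bases that are orthonormal or generate the lattice, we see that
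\[H(W/U)=H(W)/H(U)\quad\text{for $U\subseteq W$},\qquad H(U\oplus W)\leq H(U)H(W).\]

The points of $\PP(V)$ are the one-dimensional subspaces of $V$. For distinct points $x=FX$ and $y=FY$ we have
\begin{equation}\label{liouville}
\frac{H(x+y)}{H(x)H(y)}=\prod_vD_v(x,y)^{d_v},\qquad
D_v(x,y):=\frac{\|X\wedge Y\|_v}{\|X\|_v\|Y\|_v}\leq1.
\end{equation}
For $v\mid\infty$, the function $D_v$ is the chordal metric on $\PP(V_v)$. By (B1), for any point $x$ and any idele $a$,
\begin{equation}\label{online}
\#\{0\neq X\in x:\text{$\|X\|_v\leq|a_v|_v$ for all $v$}\}\ll|a|_\Aa/H(x),
\end{equation}
and every point of height at most $B$ is spanned by a vector $X$ with
\begin{equation}\label{representative}
X\in\Lambda,\qquad\|X\|_v\ll B^{1/n}\quad\text{for $v\mid\infty$.}
\end{equation}

\section{Counting nearly real points}\label{secpoints}

Let $V$ be an adelic space, and let $S\subset\PP(V)$ be a finite set. Suppose that for each complex place $v$ there are a number $\delta_v\in(0,1]$ and unit vectors $e_v(x)\in x\otimes_FF_v$, one for each $x\in S$, such that
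\[|\im\langle e_v(x),e_v(y)\rangle|\leq\delta_v,\qquad x,y\in S.\]
Then we call $S$ a \emph{$\delta$-real} set, where $\delta:=\prod_{\text{$v$ complex}}\delta_v$. Every finite set is $1$-real.

\begin{lemma}\label{spacing}
Let $\dim V=2$ and $Q\geq1$. If $S\subset\PP(V)$ is $\delta$-real, and $\prod_{v\mid\infty}D_v(x,y)^{d_v}\geq1/Q$ for all distinct $x,y\in S$, then $\#S\ll Q^{1/2}+\delta Q$.
\end{lemma}

\begin{proof}
Increasing the $\delta_v$ if necessary, we may assume that $\delta^2\geq1/Q$. Choose $\rho_v\in(0,1]$ for $v\mid\infty$ so that $\prod_v\rho_v^{d_v}=1/(2Q)$, and $\rho_v\leq\delta_v$ at the complex places. We shall partition $S$ into sets of $D_v$-diameter at most $\rho_v$. At a real place, $O(1/\rho_v)$ sets suffice. We claim that at a complex place, $O(\delta_v/\rho_v^2)$ sets suffice. Granting this, the common refinement of these partitions has $O(\delta Q)$ parts, each with at most one point, and the lemma follows.

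To prove the claim, we first split $S$ into $O(1)$ sets of $D_v$-diameter at most $1/2$, and consider one of them. Take an orthonormal basis of $V_v$ beginning with one of its vectors $e_v(x)$. Then all of its vectors have the form $a(1,z)$, where $|a|\asymp1$, $|\im a|\leq\delta_v$ and $|z|\leq1$. The inner product of two of them is $a\overline{a'}(1+z\overline{z'})$, so
\[\im(z\overline{z'})\ll\delta_v.\]
Choosing $z'$ of maximal modulus, we find that all the $z$ lie in a rectangle of perimeter $O(1)$ and area $O(\delta_v)$. It can be cut into $O(1/\rho_v+\delta_v/\rho_v^2)=O(\delta_v/\rho_v^2)$ pieces of diameter at most $\rho_v$. As $D_v\leq|z-z'|$, the claim follows.
\end{proof}

For $B>0$ and $Q\geq1$, we say that $V$ is of \emph{type} $(B,Q)$ if
\[B^{\dim W}/H(W)\leq Q\qquad\text{for all subspaces $W\subseteq V$ with $\dim W\geq2$.}\]
In the next lemma and its proof, $\lesssim$ denotes inequality up to a factor $O(\log^C(2Q/\delta))$, with $C$ depending only on $F$.

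\begin{lemma}\label{points}
Let $S\subset\PP(V)$ be a $\delta$-real set of points of height at most $B$.
\begin{itemize}
\item[(a)] If $V$ is of type $(B,Q)$, then $\#S\lesssim Q^{1/2}+\delta Q$.
\item[(b)] Let $x_0\in S$ and $R\geq1$. Project $S\setminus\{x_0\}$ to $\PP(V/x_0)$, and let $S_R$ be the set of image points with height in $(B/(2R),B/R]$. If $V/x_0$ is of type $(B,Q)$, then
\[\#S_R\lesssim1+(Q^{1/2}+\delta Q)/R.\]
\end{itemize}
\end{lemma}

\begin{proof}
Both parts are trivial if $\dim V=1$. We let $\dim V\geq2$ and assume (a) in smaller dimensions.

(b) For each point of $S_R$ fix a preimage $x\in S$. By \eqref{liouville},
\begin{equation}\label{farapart}
\prod_{\text{$v$ complex}}D_v(x,x_0)^2\geq\frac{H((x+x_0)/x_0)}{H(x)}>\frac1{2R}.
\end{equation}
At a complex place, the image of $x$ is represented by
\[e_v'(x):=e_v(x)-\langle e_v(x),e_v(x_0)\rangle e_v(x_0),\]
a vector of length $D_v(x,x_0)$. The inner products
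\[\langle e_v'(x),e_v'(y)\rangle=\langle e_v(x),e_v(y)\rangle-\langle e_v(x),e_v(x_0)\rangle\langle e_v(x_0),e_v(y)\rangle\]
have imaginary part at most $3\delta_v$ in absolute value. We split $S_R$ into $\lesssim1$ classes according to the powers of two $s_v$ determined by
\[s_v\leq\max\bigl(D_v(x,x_0)^2,\delta_v\bigr)<2s_v,\qquad\text{$v$ complex}.\]
Each class is $\delta'$-real with $\delta_v':=\min(1,3\delta_v/s_v)$. Indeed, there is nothing to check if $\delta_v'=1$, and otherwise $\|e_v'(x)\|_v^2\geq s_v$ throughout the class. By \eqref{farapart} we have $\delta\leq\delta'\ll\min(1,\delta R)$. Since $V/x_0$ is of type $(B/R,\max(1,Q/R^2))$, part (a) for this space shows that each class has $\lesssim1+Q^{1/2}/R+\delta Q/R$ elements.

(a) Choose $x_0\in S$ of maximal height. Decreasing $B$ preserves the hypothesis, so we may assume that $B=H(x_0)$. Then $V/x_0$ is again of type $(B,Q)$. For any other $x\in S$, the plane $W=x+x_0$ satisfies $B^2/Q\leq H(W)\leq B^2$. Hence $W/x_0\in S_R$ for a power of two $R\in[1,Q]$. For such a plane we have $H(W)>B^2/(2R)$, so by \eqref{liouville} and Lemma~\ref{spacing}, it contains $O(R^{1/2}+\delta R)$ points of $S$. By (b), each $R$ therefore contributes
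\[\lesssim(R^{1/2}+\delta R)\Bigl(1+\frac{Q^{1/2}+\delta Q}{R}\Bigr)\leq3(Q^{1/2}+\delta Q)\]
points, and it remains to sum over $R$.
\end{proof}

\begin{remark}
The term $Q^{1/2}$ cannot be lowered in general. If $F=\QQ(i)$ and $V=F^k$, then $Q=B^k$ is admissible for $B\geq1$. The points of $\PP^{k-1}(\QQ)$ of height at most $B$ form a set of size $\asymp B^{k/2}$, which is $\delta$-real for every $\delta$.
\end{remark}

\section{The Fourier bound}\label{secfourier}

Near the cusps, a rough estimate is enough for us.

\begin{lemma}\label{fourier}
For $x\in\Aa$ and $y\in\Aa^\times$ with $|y|_\Aa\geq1/N$, we have
\[\bigl|\phi\syx\bigr|^2\preccurlyeq T^{1/2}+T/|y|_\Aa.\]
\end{lemma}

\begin{proof}
Let $\lambda(\mm)$ be the normalized Hecke eigenvalues of $\phi$, and let $\psi$ be the standard character of $\Aa/F$. With $\mm_\xi:=\xi y\fin\md$, the Fourier--Whittaker expansion reads
\begin{gather*}
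\phi\yx=c_\phi\sum_{\substack{\xi\in F^\times\\\mm_\xi\subseteq\mo}}
\frac{\lambda(\mm_\xi)}{\sqrt{\N\mm_\xi}}\,\psi(\xi x)\prod_{v\mid\infty}\WW_v(\xi y_v),\\
\WW_v(z):=\frac{|z|^{d_v/2}K_{it_v}(2\pi d_v|z|)}{|\Gamma(d_v/2+it_v)\Gamma(d_v/2-it_v)|^{1/2}}.
\end{gather*}
Rankin--Selberg theory, with the bounds of Hoffstein--Lockhart~\cite{HL} and Iwaniec~\cite{Iw}, gives
\begin{equation}\label{rankin}
c_\phi\preccurlyeq1,\qquad\sum_{\N\mm\leq Z}\frac{|\lambda(\mm)|^2}{\N\mm}\ll_\eps(TNZ)^\eps;
\end{equation}
see \cite[Chs.~2--3]{Ma} for the number field setting. We also use
\begin{equation}\label{bessel}
e^{\pi t/2}K_{it}(w)\ll\min\bigl(t^{-1/3},|w^2-t^2|^{-1/4}\bigr),\qquad t\geq1,\quad w>0
\end{equation}
(see \cite[p.~679]{BHo}), and the trivial bound $|K_{it}(w)|\leq K_{1/2}(w)\ll w^{-1/2}e^{-w}$ for $|\im t|\leq1/2$.

Put $u_v:=2\pi d_v\xi y_v/T_v$. We split the sum over $\xi$ into classes $\Omega(\kappa)$ according to the powers of two $\kappa_v$ determined by
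\[\kappa_v\leq\bigl||u_v|-1\bigr|+T_v^{-2/3}<2\kappa_v,\qquad v\mid\infty.\]
The denominator of $\WW_v$ is $\asymp T_v^{(d_v-1)/2}e^{-\pi T_v/2}$. Using \eqref{bessel} when $T_v>1$ and $|u_v|\leq2$, and the trivial bound otherwise, we get
\[\WW_v(\xi y_v)\ll\kappa_v^{-1/4}(1+\kappa_v)^{-3},\qquad\xi\in\Omega(\kappa).\]
The range of $u_v$ is covered by $O((1+1/\kappa_v)^{d_v-1})$ balls of radius $\kappa_v$. Applying (B1) to differences, we see that a product of such balls accounts for $O(1+T|y|_\Aa^{-1}\prod_v\kappa_v^{d_v})$ values of $\xi$. As $\kappa_v\gg T_v^{-2/3}$, it follows that
\[\sum_{\xi\in\Omega(\kappa)}\prod_{v\mid\infty}|\WW_v(\xi y_v)|^2\ll\bigl(T^{1/2}+T/|y|_\Aa\bigr)\prod_{v\mid\infty}(1+\kappa_v)^{-4}.\]
On the other hand, $\Omega(\kappa)$ lies in a box of volume $O(TN\prod_v(1+\kappa_v)^2)$, and $\N\mm_\xi$ obeys the same bound. So (B2) and \eqref{rankin} give
\[\sum_{\xi\in\Omega(\kappa)}\frac{|\lambda(\mm_\xi)|^2}{\N\mm_\xi}\preccurlyeq\prod_{v\mid\infty}(1+\kappa_v)^2.\]
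We conclude by applying the Cauchy--Schwarz inequality in each class, since $\sum_\kappa\prod_v(1+\kappa_v)^{-1}\preccurlyeq1$.
\end{proof}

\section{The amplifier}\label{secamplifier}

From now on we fix the point $g\in\GL_2(\Aa)$ at which $\phi$ is to be estimated. For $X\in\M_2(F)$ we write $X_v:=g_v^{-1}Xg_v$. We make $V:=\M_2(F)$ into an adelic space, with height $H$, by setting
\begin{equation}\label{structure}
\Lambda:=\{X\in V:\text{$X_\mpr\in\OO_\mpr$ for all $\mpr$}\},\qquad
\langle X,Y\rangle_v:=\tr(X_vY_v^\ast),
\end{equation}
where $\ast$ is the conjugate transpose.

Let $f$ be a real, continuous, compactly supported function on $G(\Aa)$ with $f(x^{-1})=f(x)$, and suppose that right convolution by $f$ multiplies $\phi$ by $c(f)$. Then
\[c(f)\phi(g)=\int_{G(F)\backslash G(\Aa)}\sum_{\gamma\in G(F)}f(g^{-1}\gamma x)\,\phi(x)\,dx.\]
By Cauchy--Schwarz and unfolding, we obtain the pre-trace inequality
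\begin{equation}\label{pretrace}
|c(f)\phi(g)|^2\leq\sum_{\gamma\in G(F)}(f\ast f)(g^{-1}\gamma g).
\end{equation}
We shall take $f=f\fin\prod_{v\mid\infty}f_v$. For local convolutions we use the hyperbolic measures at infinity, and we give $G(\mo_\mpr)$ volume $1$. This changes \eqref{pretrace} only by a constant depending on $F$.

\subsection{The archimedean part}
Let $G_v^+$ be the image of $\SL_2(F_v)$ in $G(F_v)$. Its elements have the form
\begin{equation}\label{cartan}
x=k\diag(e^{r/2},e^{-r/2})k',\qquad k,k'\in\SO_2(\RR)\text{ or }\SU_2(\CC),
\end{equation}
where $r=r(x)\geq0$ is the distance by which $x$ moves the base point of the hyperbolic space $\Hh^{d_v+1}$. We extend functions of $r$ by zero from $G_v^+$ to $G(F_v)$. Such a function acts on $\phi$ through the value at $t_v$ of its Selberg/Harish-Chandra transform.

Fix a smooth even function $b\geq0$ supported in $[-1/2,1/2]$, whose Fourier transform $\hat b(t)=\int b(s)e^{ist}\,ds$ is nonnegative on $\RR$ and satisfies $\hat b(0)=1$. Put
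\[h_v(t):=\hat b(t-\re t_v)+\hat b(t+\re t_v).\]
Then $h_v(t_v)\geq1$, whether $t_v$ is real or imaginary. By the Paley--Wiener theorem and the inversion formula \cite[Ch.~IV, \S7]{He}, $h_v$ is the transform of a smooth real function $f_v$ supported in $r\leq1/2$, and
\[(f_v\ast f_v)(r)=\int_0^\infty h_v(t)^2\omega_t(r)\,d\mu(t),\qquad d\mu(t)\ll(1+t)^{d_v}\,dt.\]
Here the spherical function $\omega_t(r)$ equals
\[\frac{\sqrt2}{\pi}\int_0^r\frac{\cos(ts)\,ds}{\sqrt{\cosh r-\cosh s}}\quad\text{for $v$ real,}\qquad
\frac{\sin(tr)}{t\sinh r}\quad\text{for $v$ complex.}\]
In both cases $\omega_t(r)\ll(1+tr)^{-d_v/2}$ for $r\leq1$. (In the real case with $tr>1$, split the integral at $s=r-1/t$ and apply the second mean value theorem to the first part.) Thus $f_v\ast f_v$ is supported in $r\leq1$, and
\begin{equation}\label{kernel}
(f_v\ast f_v)(r)\ll T_v^{d_v}(1+T_vr)^{-d_v/2}.
\end{equation}

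\subsection{The non-archimedean part}
Let $\nu:=\prod_{\mpr\mid\mn}(\N\mpr+1)\preccurlyeq N$. For an integral ideal $\mm$ coprime to $\mn$, let $\tau_\mm$ be $\nu(\N\mm)^{-1/2}$ times the characteristic function of the image in $G(\Aa\fin)$ of
\[\Bigl\{x\in\prod_\mpr\OO_\mpr:(\det x)\mo=\mm\Bigr\}.\]
These functions define the usual Hecke operators. They are invariant under inversion, they act on $\phi$ by the real numbers $\lambda(\mm)$, and
\[\tau_\mm\ast\tau_{\mm'}=\sum_{\mk\mid\gcd(\mm,\mm')}\tau_{\mm\mm'/\mk^2}.\]

Let $P(L)$ be the set of all prime ideals $\ml\nmid\mn$ with $L\leq\N\ml\leq2L$. At most two primes of this size divide $\mn$ by \eqref{TNL}, so $\#P(L)\asymp L/\log L$. Since $\lambda(\ml)^2-\lambda(\ml^2)=1$, there is an $e\in\{1,2\}$ such that $|\lambda(\ml^e)|\geq1/2$ for at least half of the $\ml\in P(L)$. We put
\[f\fin:=\sum_{\ml\in P(L)}\sgn(\lambda(\ml^e))\,\tau_{\ml^e}.\]
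Then $c(f)\gg L/\log L$, and
\begin{equation}\label{linearized}
|f\fin\ast f\fin|\ll L\tau_\mo+\sum_{\ml_1,\ml_2\in P(L)}\bigl(\tau_{\ml_1\ml_2}+\tau_{\ml_1^2\ml_2^2}\bigr).
\end{equation}

\subsection{Reduction to a counting problem}
To $\gamma\in G(F)$ we attach the integral ideal $\mm(\gamma)$ defined by
\begin{equation}\label{mgamma}
|\mm(\gamma)|_\mpr=|\det\gamma|_\mpr/\|\gamma\|_\mpr^2\qquad\text{for all $\mpr$.}
\end{equation}
This does not depend on the matrix representing $\gamma$. For $j\in\{0,1,2\}$ and a vector $\eta=(\eta_v)_{v\mid\infty}$ of positive numbers, let $\Gamma_j(\eta)$ be the finite set of $\gamma\in G(F)$ such that
\begin{itemize}
\item $\mm(\gamma)=(\ml_1\ml_2)^j$ for some $\ml_1,\ml_2\in P(L)$;
\item $\gamma_v\in G_v^+$ and $r(\gamma_v)\leq\eta_v$ for all $v\mid\infty$.
\end{itemize}
We write $\eta_\RR:=\prod_{\text{$v$ real}}\eta_v$ and $\eta_\infty:=\prod_{v\mid\infty}\eta_v$; note that the complex places enter here to the first power.

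We have $\tau_\mm(g\fin^{-1}\gamma g\fin)\neq0$ exactly when $\mm/\mm(\gamma)$ is the square of an integral ideal. Hence \eqref{linearized} vanishes at $g\fin^{-1}\gamma g\fin$ unless $\mm(\gamma)=(\ml_1\ml_2)^j$ with $j=0$, $1$ or $2$, and then it is $O(\nu L)$, $O(\nu/L)$ or $O(\nu/L^2)$, respectively. For each $\gamma$ contributing to \eqref{pretrace}, let $\eta_v$ be the least power of two that is at least $\max(r(\gamma_v),1/T_v)$. By \eqref{kernel}, the archimedean factor is
\[\ll\prod_{v\mid\infty}(T_v/\eta_v)^{d_v/2}\leq\min\bigl(T,T^{1/2}/\eta_\infty\bigr).\]
There are $\preccurlyeq1$ possible vectors $\eta$. So for one of them, which satisfies $1/T_v\leq\eta_v\leq1$, we have
\begin{equation}\label{ampbound}
|\phi(g)|^2\preccurlyeq N\min\Bigl(T,\frac{T^{1/2}}{\eta_\infty}\Bigr)
\Bigl(\frac{\#\Gamma_0(\eta)}{L}+\frac{\#\Gamma_1(\eta)}{L^3}+\frac{\#\Gamma_2(\eta)}{L^4}\Bigr).
\end{equation}

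\section{Counting matrices}\label{secmatrices}

We keep the adelic space \eqref{structure} and the vector $\eta$ of \eqref{ampbound}. We identify $F$ with the scalar matrices, and we regard $G(F)$ as a subset of $\PP(V)$.

\subsection{Heights of subspaces}
The heights of nilpotent matrices measure how far $g$ lies in the cusps. We write $X^\perp$ for the orthogonal space of $X$ under the trace form $\tr(XY)$.

\begin{lemma}\label{cusp}
Let $X\in V$ be nonzero and nilpotent. There are $x\in\Aa$ and $y\in\Aa^\times$ such that $|\phi(g)|=\bigl|\phi\syx\bigr|$ and
\[1/|y|_\Aa=H(FX)\asymp H(F+FX)\asymp H(X^\perp).\]
\end{lemma}

\begin{proof}
Neither $|\phi(g)|$ nor the three heights change if we replace $(g,X)$ by $(\sigma gk,\sigma X\sigma^{-1})$, where $\sigma\in\GL_2(F)$, and $k\in\GL_2(\Aa)$ has components in the groups $K_v^\ast$. By \eqref{iwasawa}, we may therefore assume that $X=\bigl(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\bigr)$ and $g=\syx$. Then $X^\perp$ consists of the upper triangular matrices. The map $Y\mapsto g_v^{-1}Yg_v$ preserves the completion of each of the three subspaces, and it has determinant $1/y_v$ on each.
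\end{proof}

For the rest of this section we assume that
\begin{equation}\label{bulk}
H(FX)\geq N/L\qquad\text{for all nonzero nilpotent $X\in V$.}
\end{equation}

We absorb the conditions at the real places into the height. For real $v$, the space $\M_2(\RR)$ is the orthogonal sum of the plane spanned by $\SO_2(\RR)$ and the plane of symmetric matrices of trace zero. We change the norm of $X$ at $v$ by multiplying the component of $X_v$ in the second plane by $1/\eta_v$. Let $V_\eta$ be the resulting adelic space, and let $H_\eta\geq H$ be its height. Note that $H_\eta(F)\asymp1$.

\begin{lemma}\label{subspaces}
Let $W\subseteq V$ be a subspace of dimension $k\geq2$.
\begin{itemize}
\item[(a)] If the trace form is nondegenerate on $W$, then $H(W)\gg N^{(k-2)/2}$.
\item[(b)] In all cases, $B^k/H_\eta(W)\ll B^2+B^4\eta_\RR/N$ for $B\geq L$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The quantity $|\det(\tr(X_iX_j))|_v/\|X_1\wedge\dots\wedge X_k\|_v^2$ is the same for all bases $X_1,\dots,X_k$ of $W_v$. Orthonormal and integral bases show that it is $O(1)$ at the infinite places and at most $1$ at the finite places. For $\mpr\mid\mn$, the elements of $\OO_\mpr$ are upper triangular modulo $\mpr$, so the trace form has rank at most $2$ modulo $\mpr$. There the quantity is at most $(\N\mpr)^{2-k}$. Taking a global basis and applying the product formula, we get $H(W)^{-2}\ll N^{2-k}$.

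(b) Since $H_\eta(W+F)\ll H_\eta(W)$, we may assume that $F\subseteq W$. At a real place we have stretched two directions out of four, so $H_\eta(W)\geq\eta_\RR^{2-k}H(W)$. If $W$ is nondegenerate, then (a) gives
\[B^k/H_\eta(W)\ll B^2(B^2\eta_\RR^2/N)^{(k-2)/2}\leq B^2+B^4\eta_\RR/N.\]
Otherwise, let $X\neq0$ lie in the radical of $W$. Then $\tr X=\tr X^2=0$, so $X$ is nilpotent, and $W$ is either $F+FX$ or $X^\perp$. In both cases $H_\eta(W)\gg H(W)/\eta_\RR$. For $X^\perp$ this is the case $k=3$ above. For $F+FX$ it holds because a real nilpotent matrix has trace zero, and its symmetric part carries half of its squared norm. By Lemma~\ref{cusp} and \eqref{bulk}, we conclude that $B^k/H_\eta(W)\ll B^3L\eta_\RR/N\leq B^4\eta_\RR/N$.
\end{proof}

\subsection{Parabolic matrices}
An element $\gamma\neq1$ of $G(F)$ is \emph{parabolic} if its discriminant $(\tr\gamma)^2-4\det\gamma$ vanishes.

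\begin{lemma}\label{parabolic}
For $j\in\{0,2\}$, the number of parabolic elements in $\Gamma_j(2\eta)$ is $\preccurlyeq L^{2j+2}\eta_\infty/N$.
\end{lemma}

\begin{proof}
We first count the nilpotent points of $\PP(V)$ of height at most $h$. Such a point is determined by its kernel in $\PP(F^2)$, and we equip $F^2$ with the archimedean norms $u\mapsto\|g_v^{-1}u\|$. If $FX\neq FY$ are nilpotent, then conjugating $X_v$ to upper triangular form by an element of $K_v$ shows that
\[|\tr(XY)|_v=\|X\|_v\|Y\|_vD_v(\ker X,\ker Y)^2\neq0,\qquad v\mid\infty.\]
At the finite places we have $|\tr(XY)|_\mpr\leq|\mn|_\mpr\|X\|_\mpr\|Y\|_\mpr$, because for $\mpr\mid\mn$ the nilpotent elements of $\OO_\mpr$ are strictly upper triangular modulo $\mpr$. So the product formula gives
\[\prod_{v\mid\infty}D_v(\ker X,\ker Y)^{d_v}\geq N^{1/2}/h.\]
By Lemma~\ref{spacing} with $\delta=1$, there are $O(1+h/N^{1/2})$ such points. Summing dyadically, and using \eqref{bulk} and $L\geq N^{1/3}$, we obtain
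\begin{equation}\label{cuspsum}
\sum_{\substack{\text{$x$ nilpotent}\\H(x)\ll L^2}}\frac1{H(x)}\preccurlyeq\frac LN+\frac1{N^{1/2}}\ll\frac{L^2}N.
\end{equation}

A parabolic $\gamma\in\Gamma_j(2\eta)$ is represented by $1+X$ with $X\neq0$ nilpotent. This matrix has determinant $1$, so \eqref{cartan} and \eqref{mgamma} give
\[\|X\|_v^2=2\cosh r(\gamma_v)-2\ll\eta_v^2\quad\text{for $v\mid\infty$},\qquad
\|X\|_\mpr\leq|\mm(\gamma)|_\mpr^{-1/2}.\]
In particular, $H(FX)\ll L^2$. There are $O(L^j)$ choices for $\mm(\gamma)$. Given this ideal and the point $x=FX$, there are $O(L^j\eta_\infty/H(x))$ choices for $X$ by \eqref{online}. The lemma now follows from \eqref{cuspsum}.
\end{proof}

\subsection{The three counts}

\begin{lemma}\label{counts}
We have
\begin{align}
\label{count0}\#\Gamma_0(\eta)&\preccurlyeq1+L^2\eta_\infty/N,\\
\label{count1}\#\Gamma_1(\eta)&\preccurlyeq L^2+L^4\eta_\infty/N,\\
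\label{count2}\#\Gamma_2(\eta)&\preccurlyeq L^3+L^6\eta_\infty/N.
\end{align}
\end{lemma}

\begin{proof}
The condition $\mm(\gamma)=\mo$ means that $\gamma_\mpr\in F_\mpr^\times\OO_\mpr^\times$ for all $\mpr$. It therefore defines a subgroup of $G(F)$, on which $(\tr\gamma)^2/\det\gamma$ is integral. For $\gamma\in\Gamma_0(\eta)$, the archimedean components $\gamma_v$ lie in a fixed compact set. So we can split $\Gamma_0(\eta)$ into $O(1)$ parts, within each of which all quotients $\beta=\gamma^{-1}\gamma'$ satisfy
\[|(\tr\beta)^2/\det\beta-4|_v<1,\qquad v\mid\infty.\]
An algebraic integer this small is zero. Hence $\beta$ is either the identity or a parabolic element of $\Gamma_0(2\eta)$, and \eqref{count0} follows from Lemma~\ref{parabolic}.

Now let $j\in\{1,2\}$ and $\gamma\in\Gamma_j(\eta)$. By \eqref{cartan}, at each archimedean place $\gamma_v/\sqrt{\det\gamma_v}$ lies within $O(\eta_v)$ of $\SO_2(\RR)$ or $\SU_2(\CC)$. Its norm is therefore bounded even after stretching, and the product formula with \eqref{mgamma} gives
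\[H_\eta(\gamma)\ll(\N\mm(\gamma))^{1/2}\ll L^j.\]
Moreover, $\tr(k_1k_2^\ast)$ is real for all $k_1,k_2\in\SU_2(\CC)$. Consequently,
\[S:=\Gamma_j(\eta)\cup\{1\}\subset\PP(V_\eta)\]
is a $\delta$-real set of points of height at most $B$, where $\delta\asymp\eta_\infty/\eta_\RR$ and $L^j\leq B\ll L^j$. The logarithmic factors in Lemma~\ref{points} will be $\preccurlyeq1$, as $\delta\gg1/T$.

For $j=1$, Lemma~\ref{subspaces}(b) shows that $V_\eta$ is of type $(B,Q)$ with $Q\asymp L^2+L^4\eta_\RR/N$. So \eqref{count1} is immediate from Lemma~\ref{points}(a).

For $j=2$, the parabolic elements are covered by Lemma~\ref{parabolic}. We count the others by projecting from the point $x_0=F$. By Lemma~\ref{subspaces}(b), the space $V_\eta/F$ is of type $(B,Q)$ with $Q\asymp L^2+L^6\eta_\RR/N$. If $\gamma\in\Gamma_2(\eta)$ is not parabolic, then $F+F\gamma$ is nondegenerate, since the Gram determinant of $1,\gamma$ is the discriminant of $\gamma$. By Lemma~\ref{subspaces}(a), the image of $\gamma$ has height $\gg1$. It therefore lies in $S_R$ for a power of two $1\leq R\ll L^2$.

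We claim that each point of $S_R$ has $\preccurlyeq R$ nonparabolic preimages. Represent them by matrices $\gamma$ satisfying \eqref{representative} in $V_\eta$. By \eqref{online} in $V_\eta/F$, there are $O(R)$ possibilities for the coset $\gamma+F$. This coset determines the discriminant $\Delta\neq0$, and it remains to choose $\tr\gamma$. By \eqref{mgamma}, the ideal $(\det\gamma)\mo$ is a square. As the class group and $\mo^\times/(\mo^\times)^2$ are finite, we have $4\det\gamma=us^2$ with $s\in F$ and $u$ in a fixed finite subset of $F^\times$. Then
\[\Delta=(\tr\gamma+s\sqrt u)(\tr\gamma-s\sqrt u)\]
is a factorization into integers of the field $F(\sqrt u)$, which may equal $F$, and all conjugates of the factors are $O(B^{1/n})$. By the divisor bound for ideals and (B2) in these finitely many fields, there are $\preccurlyeq1$ such factorizations. Each of them determines $\tr\gamma$, which proves the claim.

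By Lemma~\ref{points}(b), each $R$ thus contributes
\[\preccurlyeq R+Q^{1/2}+\delta Q\ll L^3+L^6\eta_\infty/N\]
elements. Summing over $R$ gives \eqref{count2}.
\end{proof}

\section{The endgame}

We can now prove Theorem~\ref{main}. If \eqref{bulk} fails at $g$, then Lemma~\ref{cusp} lets us apply Lemma~\ref{fourier} with $|y|_\Aa>L/N$, and we get
\[|\phi(g)|^2\preccurlyeq T^{1/2}+\frac{TN}L.\]
If \eqref{bulk} holds, then \eqref{ampbound} and Lemma~\ref{counts} give
\[|\phi(g)|^2\preccurlyeq N\min\Bigl(T,\frac{T^{1/2}}{\eta_\infty}\Bigr)\Bigl(\frac1L+\frac{L^2\eta_\infty}N\Bigr)
\leq\frac{TN}L+T^{1/2}L^2.\]
With $L\asymp T^{1/6}N^{1/3}$ as in \eqref{TNL}, both right hand sides are $O(T^{5/6}N^{2/3})$. Since $g$ was arbitrary and $T\asymp|\lambda|_\infty^{1/2}$, we arrive at
\[\|\phi\|_\infty\preccurlyeq T^{5/12}N^{1/3}\asymp|\lambda|_\infty^{5/24}(\N\mn)^{1/3},\]
which is the assertion of Theorem~\ref{main}.

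\end{document}
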